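\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm, enumerate, fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{mydef}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand\Spec{{\rm Spec}}
\newcommand\TopSpec{{\rm Spec_{Top}}}
\newcommand\cM{\mathcal{M}}
\newcommand\cI{\mathcal{I}}
\newcommand\cZ{\mathcal{Z}}
\newcommand\cV{\mathcal{V}}

\begin{document}

\title{Approximate $p$-th roots and ideals of perfectoid Tate rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of Dine's theorem that the quotient of a perfectoid Tate ring $R$ by a spectrally reduced ideal is perfectoid, and that tilting such ideals gives a homeomorphism
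\begin{equation*} \TopSpec(R) \simeq \TopSpec(R^{\flat}). \end{equation*}
Earlier proofs rest on the surjectivity theorem of Bhatt and Scholze, and through it on Andr\'e's flatness lemma. We replace both by an observation which follows from the binomial formula: the closure of $R^{\circ}$ for any bounded power-multiplicative seminorm is $p$-root closed in $R$.
\end{abstract}

\section{Introduction}

Scholze's tilting construction \cite{Scholze} attaches to a perfectoid Tate ring $R$ a perfect Banach ring $R^{\flat}$ of characteristic $p$. Its elements are the sequences $g=(g^{(n)})_{n\geq 0}$ in $R$ with $(g^{(n+1)})^{p}=g^{(n)}$. Composition with the multiplicative map $g\mapsto g^{\#}:=g^{(0)}$ gives a bijection $\phi\mapsto\phi^{\flat}$ from the Berkovich spectrum $\cM(R)$ to $\cM(R^{\flat})$, whose inverse is written $\psi\mapsto\psi^{\#}$. Ideals are harder to compare than seminorms, because a non-zero ideal of $R$ need not contain any non-zero compatible system of $p$-power roots. Dine singled out a class of ideals for which the comparison succeeds.

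\begin{mydef}[\cite{Dine}]
An ideal of a seminormed ring $A$ is \textit{spectrally reduced} if it is the kernel of a bounded power-multiplicative seminorm. The spectrally reduced primes form a subspace $\TopSpec(A)$ of $\Spec(A)$, called the \textit{topological spectrum}.
\end{mydef}

Our purpose is to give a short proof of the main result of that paper, \cite{Dine}, Theorem~1.4.

\begin{thm}[Theorem \ref{quotients}, Proposition \ref{bijection}, Theorem \ref{homeo}]\label{main}
Let $R$ be a perfectoid Tate ring.
\begin{enumerate}[(i)]
\item If $I\subsetneq R$ is spectrally reduced, then $R/I$ with its quotient norm is a perfectoid Tate ring.
\item The formulas
\begin{equation*}
I^{\flat}=\{\,g\in R^{\flat}\mid g^{(n)}\in I\ \text{for all}\ n\,\},\qquad
J^{\#}=\bigcap_{\substack{\psi\in\cM(R^{\flat})\\ J\subseteq\ker(\psi)}}\ker(\psi^{\#})
\end{equation*}
define mutually inverse, inclusion-preserving bijections between the spectrally reduced ideals of $R$ and those of $R^{\flat}$.
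\item These bijections preserve prime ideals and restrict to a homeomorphism between $\TopSpec(R)$ and $\TopSpec(R^{\flat})$.
\end{enumerate}
\end{thm}

In particular, $R$ is an integral domain exactly when $R^{\flat}$ is one (Corollary \ref{domains}).

The difficulty of the theorem is to show that $R/I$ is uniform. For closed ideals whose quotient is already known to be uniform, the bijection goes back to Kedlaya (\cite{Kedlaya}, Corollary 2.4.5). Uniformity is deduced in \cite{Dine}, Theorem 4.4, as in \cite{Kedlaya}, Theorem 2.9.12, from the theorem of Bhatt and Scholze that a semiperfectoid ring surjects onto its perfectoidization (\cite{BS}, Theorem 7.4). That theorem is proved by adjoining $p$-power roots of elements of the ideal and then descending, which is made possible by Andr\'e's flatness lemma \cite{Andre}. Not every proof of the flatness lemma uses prisms (see \cite{Andre} and \cite{CS}), but this route always requires a perfectoid extension, its flatness, and descent.

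Dine and Ishizuka \cite{DI} later gave an algebraic proof of Theorem \ref{main}(ii) and (iii) by means of Witt vectors. Navarro Chafloque \cite{NC} reproved the correspondence for ideals with perfectoid quotient by reduction modulo $p$. Both papers cover integral perfectoid rings, which we do not consider. To apply their correspondences to spectrally reduced ideals, however, one needs (i), and for this \cite{DI}, \S 2, again invokes \cite{BS}. We know of no earlier proof that avoids this step.

The proof given here uses no ring extension, flatness, perfectoidization or Witt vectors, and the proof of (i) does not even use tilting. Let $\alpha$ be the spectral seminorm of $R/I$, viewed on $R$. We must show that every $x$ with $\alpha(x)<1$ lies in $R^{\circ}+I$, and what we know is that some $x^{p^{k}}$ does. The idea is to extract the roots in the $\alpha$-closure $B$ of $R^{\circ}$, which contains $R^{\circ}+I$. To see that $B$ is $p$-root closed, one only needs to know that an $\alpha$-small element of $R^{\circ}$ is, modulo a fixed pseudo-uniformizer, the $p$-th power of an $\alpha$-small element. This is a short induction. A convergent series then leads from $B$ back to $R^{\circ}+I$.

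Several ingredients have precedents. Lemma \ref{approx} is a weak form, with a single $p$-th root, of the approximation lemma of Scholze (\cite{Scholze}, Corollary 6.7) and Kedlaya--Liu (\cite{KL}, Lemma 3.3.9). Detecting $p$-root closedness by injectivity of Frobenius is standard (\cite{CS}, \S 2.1.7). Root closures were used in mixed characteristic by Roberts \cite{Roberts}, and Ishizuka \cite{Ishizuka}, building on \cite{CS}, Proposition 2.1.8, described the perfectoidization of a $p$-torsion-free semiperfectoid ring as its completed $p$-root closure; see also \cite{IN}. That description does not by itself give surjectivity. Our treatment of prime ideals recasts the argument of \cite{Dine}, Theorem 4.16. What appears to be new is the direct proof of Proposition \ref{rootclosed} and its use in Proposition \ref{lifting}.

\medskip
\noindent\textbf{Outline.} Section 2 proves that $B$ is $p$-root closed. Part (i) of Theorem \ref{main} follows in Section 3, and parts (ii) and (iii) in Section 4.

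\medskip
\noindent\textbf{Notation and terminology.} Rings are commutative and unital, and $p$ is a fixed prime. Seminorms are nonarchimedean and submultiplicative and take the value $1$ at $1$. A seminorm $\alpha$ on a seminormed ring $(A,\lVert\cdot\rVert)$ is \textit{bounded} if $\alpha\leq C\lVert\cdot\rVert$ for some $C$, and \textit{power-multiplicative} if $\alpha(f^{n})=\alpha(f)^{n}$ for all $f$ and $n$. If it is both, then $\alpha\leq\lVert\cdot\rVert$, as one sees by applying the bound to $f^{n}$ and taking $n$-th roots. We write $\cM(A)$ for the set of bounded multiplicative seminorms.

A \textit{perfectoid Tate ring} is a Banach ring $R$ with the following two properties. First, it is \textit{uniform}: some bounded power-multiplicative norm defines its topology. Second, it has a topologically nilpotent unit $\varpi$ such that $p\in\varpi^{p}R^{\circ}$ and every element of $R^{\circ}/\varpi^{p}R^{\circ}$ is a $p$-th power. Here $R^{\circ}$ is the subring of power-bounded elements; it is the closed unit ball of any power-multiplicative norm defining the topology. Throughout, we fix $R$, $\varpi$ and such a norm $\lVert\cdot\rVert$, and we put
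\begin{equation*} c=\lVert\varpi\rVert\in(0,1). \end{equation*}
We do not assume that $R$ contains a field.

We use the following three standard facts. Sections 2 and 3 need only the first, and the third is already needed to state Theorem \ref{main}.
\begin{enumerate}[(F1)]
\item On a seminormed ring $A$, the limit $|f|_{\rm sp}=\lim_{n}\lVert f^{n}\rVert^{1/n}$ exists and defines a power-multiplicative seminorm with $|\cdot|_{\rm sp}\leq\lVert\cdot\rVert$ (\cite{BGR}, \S 1.3.2).
\item The set $\cM(A)$ is non-empty and $|f|_{\rm sp}=\max_{\phi\in\cM(A)}\phi(f)$ (\cite{Berkovich}, Theorems 1.2.1 and 1.3.1, applied to the completion of $A$).
\item The tilt $R^{\flat}$ is a perfectoid Tate ring with norm $g\mapsto\lVert g^{\#}\rVert$, and $\phi^{\flat}(g)=\phi(g^{\#})$ defines a bijection $\cM(R)\to\cM(R^{\flat})$ (\cite{Scholze}, Corollary 6.7; \cite{KL}, Theorem 3.3.7; \cite{KL2}, \S 3.3).
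\end{enumerate}

\section{Approximate roots and the closure of the unit ball}

In this section $\alpha$ is any bounded power-multiplicative seminorm on $R$. Thus $\alpha\leq 1$ on $R^{\circ}$ and $\alpha(\varpi)\leq c$.

\begin{lemma}\label{approx}
For every $n\geq 0$ and every $f\in R^{\circ}$ there are $g,r\in R^{\circ}$ with
\begin{equation*}
f=g^{p}+\varpi^{p}r,\qquad \alpha(r)\leq\max\{\alpha(f),c^{n}\}.
\end{equation*}
For any such pair we also have $\alpha(g)^{p}\leq\max\{\alpha(f),c^{n}\}$.
\end{lemma}

\begin{proof}
The last assertion follows from $g^{p}=f-\varpi^{p}r$. We prove the first by induction on $n$, for all $f$ at once. For $n=0$ it holds by the definition of a perfectoid Tate ring. Assume it for $n$ and put $M=\max\{\alpha(f),c^{n}\}$. Applying the hypothesis twice, write
\begin{equation*}
f=g_{0}^{p}+\varpi^{p}r_{0},\qquad r_{0}=g_{1}^{p}+\varpi^{p}r_{1},
\end{equation*}
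where $g_{i},r_{i}\in R^{\circ}$ satisfy $\alpha(r_{i})\leq M$ and $\alpha(g_{i})^{p}\leq M$. Set $g=g_{0}+\varpi g_{1}$. The binomial formula gives $f=g^{p}+\varpi^{p}r$ with
\begin{equation*}
r=\varpi^{p}r_{1}-\sum_{i=1}^{p-1}\frac{\binom{p}{i}}{\varpi^{p}}\,\varpi^{i}g_{0}^{p-i}g_{1}^{i}.
\end{equation*}
Each $\binom{p}{i}/\varpi^{p}$ lies in $R^{\circ}$, and $\alpha(g_{0}^{p-i}g_{1}^{i})\leq M$. Hence $r\in R^{\circ}$ and $\alpha(r)\leq cM\leq\max\{\alpha(f),c^{n+1}\}$.
\end{proof}

\begin{prop}\label{rootclosed}
Let $B$ be the closure of $R^{\circ}$ in $R$ for the topology defined by $\alpha$. If $x\in R$ and $x^{p}\in B$, then $x\in B$.
\end{prop}

\begin{proof}
All limits and closures in this proof refer to $\alpha$. Multiplication by the unit $\varpi$ is a homeomorphism, so $\varpi^{m}B$ is the closure of $\varpi^{m}R^{\circ}$. We claim that
\begin{equation}\label{frob}
h\in B\ \text{ and }\ h^{p}\in\varpi^{p}B\quad\Longrightarrow\quad h\in\varpi B.
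\end{equation}
Choose $a_{n},b_{n}\in R^{\circ}$ with $a_{n}\to h$ and $\varpi^{p}b_{n}\to h^{p}$. The elements $f_{n}=a_{n}^{p}-\varpi^{p}b_{n}$ of $R^{\circ}$ tend to $0$. Lemma \ref{approx} gives $g_{n}\in R^{\circ}$ with $g_{n}^{p}\equiv f_{n}$ modulo $\varpi^{p}R^{\circ}$ and $\alpha(g_{n})^{p}\leq\max\{\alpha(f_{n}),c^{n}\}$. In particular $g_{n}\to 0$. Since $p\in\varpi^{p}R^{\circ}$,
\begin{equation*}
(a_{n}-g_{n})^{p}\equiv a_{n}^{p}-g_{n}^{p}\equiv a_{n}^{p}-f_{n}\equiv 0\pmod{\varpi^{p}R^{\circ}}.
\end{equation*}
The norm of $R$ is power-multiplicative, so $\lVert(a_{n}-g_{n})/\varpi\rVert\leq 1$. Thus $a_{n}-g_{n}$ is a sequence in $\varpi R^{\circ}$ tending to $h$, which proves \eqref{frob}.

Now let $x^{p}\in B$. We have $\varpi^{m}x\in R^{\circ}$ for large $m$, so there is a least $m\geq 0$ with $h:=\varpi^{m}x\in B$. If $m>0$, then $h^{p}\in\varpi^{mp}B\subseteq\varpi^{p}B$, and \eqref{frob} gives $\varpi^{m-1}x\in B$, contrary to minimality. Hence $x\in B$.
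\end{proof}

\section{Quotients by spectrally reduced ideals}

Let $I\subsetneq R$ be a closed ideal. Write $\lVert f\rVert_{R/I}=\inf_{h\in I}\lVert f-h\rVert$ for the quotient norm. We have $\lVert 1\rVert_{R/I}=1$, because elements at distance less than $1$ from $1$ are units. By (F1),
\begin{equation*}
\alpha_{I}(f)=\lim_{n\to\infty}\lVert f^{n}\rVert_{R/I}^{1/n}
\end{equation*}
is a bounded power-multiplicative seminorm on $R$ which vanishes on $I$.

Suppose that $I$ is spectrally reduced, say $I=\ker(\beta)$ with $\beta$ bounded and power-multiplicative. Such an ideal is automatically closed and proper. We have $\beta\leq\lVert\cdot\rVert_{R/I}$, hence $\beta\leq\alpha_{I}$, and therefore $\ker(\alpha_{I})=I$.

\begin{prop}\label{lifting}
Let $I\subsetneq R$ be a closed ideal and let $x\in R$ satisfy $\alpha_{I}(x)<1$. Then $x\in R^{\circ}+\ker(\alpha_{I})$. In particular, $x\in R^{\circ}+I$ if $I$ is spectrally reduced.
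\end{prop}

\begin{proof}
Let $B$ be the $\alpha_{I}$-closure of $R^{\circ}$. For large $k$ we have $\lVert x^{p^{k}}\rVert_{R/I}<1$, so $x^{p^{k}}\in R^{\circ}+I\subseteq B$. Applying Proposition \ref{rootclosed} $k$ times gives $x\in B$. Choosing $a_{0}\in R^{\circ}$ sufficiently $\alpha_{I}$-close to $x$, we obtain
\begin{equation*}
x=a_{0}+\varpi x_{1}\quad\text{with}\quad\alpha_{I}(x_{1})<1.
\end{equation*}
The same argument applies to $x_{1}$, and inductively $x_{n}=a_{n}+\varpi x_{n+1}$ with $a_{n}\in R^{\circ}$ and $\alpha_{I}(x_{n+1})<1$. The series $\sum_{n\geq 0}\varpi^{n}a_{n}$ converges in the norm of $R$ to some $a\in R^{\circ}$. For every $n\geq 1$ we have $x-a\in\varpi^{n}(x_{n}+R^{\circ})$, so $\alpha_{I}(x-a)\leq c^{n}$. Hence $\alpha_{I}(x-a)=0$.
\end{proof}

\begin{thm}\label{quotients}
If $I\subsetneq R$ is spectrally reduced, then $S=R/I$ with its quotient norm is a perfectoid Tate ring.
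\end{thm}

\begin{proof}
As $I$ is closed, $S$ is a Banach ring. The seminorm $\alpha_{I}$ induces a power-multiplicative norm on $S$, and $\alpha_{I}\leq\lVert\cdot\rVert_{R/I}$. Conversely, by Proposition \ref{lifting} the quotient norm is at most $c^{n}$ on the set $\varpi^{n}\{\,x\in S\mid\alpha_{I}(x)<1\,\}$, which is an $\alpha_{I}$-neighbourhood of $0$. So the two norms define the same topology. Thus $S$ is uniform and $S^{\circ}=\{\,x\in S\mid\alpha_{I}(x)\leq 1\,\}$. The image of $\varpi$ is a topologically nilpotent unit with $p\in\varpi^{p}S^{\circ}$.

It remains to show that every $x\in S^{\circ}$ is a $p$-th power modulo $\varpi^{p}S^{\circ}$. Write $\varpi=t^{p}+\varpi^{p}b$ with $t,b\in R^{\circ}$. Then $t^{p}=\varpi(1-\varpi^{p-1}b)$ is $\varpi$ times a unit of $R^{\circ}$; in particular $t$ is invertible in $R$. Since $\alpha_{I}(t^{p}x)\leq c<1$, the element $t^{p}x$ lifts to $R^{\circ}$ by Proposition \ref{lifting}. Hence $t^{p}x=y^{p}+\varpi^{p}r$ with $y,r\in S^{\circ}$, that is,
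\begin{equation*}
x=z_{0}^{p}+t^{p}x_{1},\qquad z_{0}=y/t,\quad x_{1}=\varpi^{p}t^{-2p}r.
\end{equation*}
Here $x_{1}\in\varpi^{p-2}S^{\circ}\subseteq S^{\circ}$. So $z_{0}^{p}\in S^{\circ}$, and therefore $z_{0}\in S^{\circ}$. Repeating this with $x_{1}$ in place of $x$, we find after $p$ steps elements $z_{0},\dots,z_{p-1},x_{p}\in S^{\circ}$ with
\begin{equation*}
x=\sum_{i=0}^{p-1}t^{pi}z_{i}^{p}+t^{p^{2}}x_{p}\equiv\Big(\sum_{i=0}^{p-1}t^{i}z_{i}\Big)^{p}\pmod{\varpi^{p}S^{\circ}}.\qedhere
\end{equation*}
\end{proof}

\begin{rmk}
For an arbitrary closed ideal $I\subsetneq R$, the first paragraph of this proof shows that $\alpha_{I}$ defines the quotient topology on $R/\ker(\alpha_{I})$. This ring is therefore complete for $\alpha_{I}$, so it is the completion of $R/I$ for its spectral seminorm. Thus $R$ surjects onto that completion, which is perfectoid by Theorem \ref{quotients}. We have recovered the form of the Bhatt--Scholze theorem for Tate rings: Zariski closed immersions of affinoid perfectoid spaces are strongly Zariski closed (\cite{BS}, Remark 7.5).
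\end{rmk}

\section{Tilting and the topological spectrum}

For a seminormed ring $A$, an ideal $I$ of $A$ and a non-empty subset $Z\subseteq\cM(A)$, put
\begin{equation*}
\cZ(I)=\{\,\phi\in\cM(A)\mid I\subseteq\ker(\phi)\,\},\qquad \cI(Z)=\bigcap_{\phi\in Z}\ker(\phi).
\end{equation*}
The ideal $\cI(Z)$ is spectrally reduced, being the kernel of $\sup_{\phi\in Z}\phi$. Conversely, if $\alpha$ is bounded and power-multiplicative, then (F2) applied to $(A,\alpha)$ shows that $\ker(\alpha)$ has this form. It follows that $\cZ(I)\neq\emptyset$ and $I=\cI(\cZ(I))$ for every spectrally reduced $I$. It also follows that the intersection of a non-empty family of spectrally reduced ideals is spectrally reduced.

The next lemma supplies enough elements of $I^{\flat}$. For ideals with perfectoid quotient, statements of this kind are proved with Witt vectors in \cite{DI}, \S 3, and \cite{IN}, \S 4. Our first step, the surjectivity of Frobenius on the ideal modulo $\varpi^{p}$, is the property by which such ideals are characterized in \cite{NC}, \S 3.

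\begin{lemma}\label{generators}
Let $I\subsetneq R$ be spectrally reduced and put $I^{\circ}=I\cap R^{\circ}$. For every $f\in I^{\circ}$ there is $g\in I^{\flat}$ with $f-g^{\#}\in\varpi^{p}I^{\circ}$.
\end{lemma}

\begin{proof}
By Lemma \ref{approx} with $n=1$, we have $f=a^{p}+\varpi^{p}r$ with $a,r\in R^{\circ}$ and $\alpha_{I}(r)\leq c$. Since $f\in I$, this gives $\alpha_{I}(a/\varpi)^{p}=\alpha_{I}(r)<1$. By Proposition \ref{lifting} there is $f_{1}\in I$ with $a-f_{1}\in\varpi R^{\circ}$. Then $f_{1}\in I^{\circ}$ and $f_{1}^{p}\equiv a^{p}\equiv f$ modulo $\varpi^{p}R^{\circ}$.

Iterating, we get $f_{0}=f,f_{1},f_{2},\ldots\in I^{\circ}$ with $f_{n+1}^{p}\equiv f_{n}$ modulo $\varpi^{p}R^{\circ}$. Since $p\in\varpi^{p}R^{\circ}$, raising to the $p$-th power $m$ times yields
\begin{equation*}
f_{n+m+1}^{p^{m+1}}\equiv f_{n+m}^{p^{m}}\pmod{\varpi^{p(m+1)}R^{\circ}}.
\end{equation*}
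So the limits $g^{(n)}=\lim_{m}f_{n+m}^{p^{m}}$ exist in the norm of $R$ and lie in the closed set $I^{\circ}$. They satisfy $(g^{(n+1)})^{p}=g^{(n)}$ and thus define $g\in I^{\flat}$. Finally, $f-g^{\#}\in I\cap\varpi^{p}R^{\circ}=\varpi^{p}I^{\circ}$.
\end{proof}

\begin{prop}\label{bijection}
The maps $I\mapsto I^{\flat}$ and $J\mapsto J^{\#}$ are mutually inverse, inclusion-preserving bijections between the spectrally reduced ideals of $R$ and those of $R^{\flat}$.
\end{prop}

\begin{proof}
We apply the bijections of (F3) elementwise to sets of seminorms, so that $J^{\#}=\cI(\cZ(J)^{\#})$. This ideal is spectrally reduced. Since $\phi(g^{(n)})^{p^{n}}=\phi^{\flat}(g)$, we have
\begin{equation}\label{easy}
\cI(Z)^{\flat}=\cI(Z^{\flat})\qquad\text{for every non-empty}\ Z\subseteq\cM(R).
\end{equation}
Hence $I^{\flat}$ is a spectrally reduced ideal whenever $I$ is, and $(J^{\#})^{\flat}=\cI(\cZ(J))=J$.

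Next we show that $\cZ(I^{\flat})^{\#}=\cZ(I)$ for spectrally reduced $I$. If $\phi\in\cM(R)$ vanishes on $I$, then $\phi^{\flat}$ vanishes on $I^{\flat}$ by definition. Conversely, suppose that $\phi^{\flat}$ vanishes on $I^{\flat}$, and let $s=\sup_{f\in I^{\circ}}\phi(f)\leq 1$. Lemma \ref{generators} gives $s\leq c^{p}s$, so $s=0$. Thus $\phi$ vanishes on $I=I^{\circ}[1/\varpi]$. We conclude that $(I^{\flat})^{\#}=\cI(\cZ(I))=I$. Both maps preserve inclusions by their definitions.
\end{proof}

What remains is formal: the topological spectrum can be read off from the ordered set of spectrally reduced ideals.

\begin{lemma}\label{primes}
A spectrally reduced ideal $I$ of a seminormed ring is prime if and only if it is not the intersection of two strictly larger spectrally reduced ideals.
\end{lemma}

\begin{proof}
If $I=I_{1}\cap I_{2}$ is prime, then $I_{1}I_{2}\subseteq I$ forces $I=I_{1}$ or $I=I_{2}$. If $I$ is not prime, choose $f_{1},f_{2}\notin I$ with $f_{1}f_{2}\in I$. The two sets $Z_{i}=\{\,\phi\in\cZ(I)\mid\phi(f_{i})=0\,\}$ cover $\cZ(I)$. Neither is all of $\cZ(I)$, because $f_{i}\notin I=\cI(\cZ(I))$, and so both are non-empty. Then $I=\cI(Z_{1})\cap\cI(Z_{2})$ and $f_{i}\in\cI(Z_{i})\setminus I$.
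\end{proof}

\begin{thm}\label{homeo}
The maps of Proposition \ref{bijection} restrict to mutually inverse homeomorphisms between $\TopSpec(R)$ and $\TopSpec(R^{\flat})$.
\end{thm}

\begin{proof}
The two maps are isomorphisms of ordered sets, so they preserve greatest lower bounds of pairs, which are intersections. By Lemma \ref{primes} they preserve prime ideals.

In either topological spectrum, a non-empty closed subset equals $\cV(I)=\{\,\mathfrak{p}\mid\mathfrak{p}\supseteq I\,\}$, where $I$ is the intersection of its members and hence is spectrally reduced. Since $\mathfrak{p}\supseteq I$ is equivalent to $\mathfrak{p}^{\flat}\supseteq I^{\flat}$, the two maps interchange $\cV(I)$ and $\cV(I^{\flat})$. So they match the closed subsets of the two spaces.
\end{proof}

This completes the proof of Theorem \ref{main}. We end with its application in \cite{Dine}, Corollary~1.5.

\begin{cor}\label{domains}
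If one of the rings $R$ and $R^{\flat}$ is an integral domain, then so is the other.
\end{cor}

\begin{proof}
The ideal $(0)\subseteq R$ is the kernel of the power-multiplicative norm of $R$, and $(0)^{\flat}=(0)$. Apply Theorem \ref{homeo}.
\end{proof}

\end{document}
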